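# Exact scaling of diffraction near the origin for self-similar tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z(r)$ be the diffraction intensity in $0<|k|\le r$. For every decorated self-similar tiling, in any dimension and of any spectral type, we prove that either $Z(r)\asymp r^\beta|\log r|^{2p}$ or $Z$ decays faster than every power, and we identify $\beta$ and $p$. In dimension one we also determine the possible super-polynomial rates. We compute the exponents of the pinwheel tiling, and we sharpen the Fibonacci and Thue–Morse theorems of Baake and Grimm.

## 1. Introduction

### Previous results

Baake and Grimm [BG, Thm 3.2] proved $Z(r)\asymp r^4$ for Fibonacci model sets with window length in $\mathbb Z[\tau]$; see also [O1]. For the Thue–Morse measure they proved bounds that differ by a factor $r^2$ [BG, Thm 5.2]. They treated further examples, and left open other window lengths, the true Thue–Morse prefactor, exact exponents for larger alphabets, and higher dimensions.

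Let $\lambda$ be the inflation factor and $\lambda_2$ an eigenvalue of second largest modulus of the substitution matrix. The best other results I know are these.

* Oğuz, Socolar, Steinhardt and Torquato [O2] conjectured the exponent $2-2\log_\lambda|\lambda_2|$ in dimension one.
* Exact exponents are known when the governing eigenvalue has modulus above $\lambda^{d-1}$, that is, when $\beta<2$. This is due to Bufetov and Solomyak [BuS], Berlinkov and Solomyak [BeS], and Emme [E].
* Beyond that range, Roca González [Ro] proved general upper bounds for rules with finitely many tiles up to translation. Björklund and Hartnick [BH] studied hyperuniformity of general model sets.
* For the pinwheel tiling with one point per tile, there are upper bounds that hold for all equal-volume tilings [GJT, P]. Its vertex set was studied numerically in [SD]. I know of no previous exact exponent.

### Setting

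Let $T_1,\dots,T_m\subset\mathbb R^d$ be nonempty compact sets, each the closure of its interior. Suppose that
$$T_j=\bigcup_{(i,\phi)\in S_j}\phi(T_i),$$
with overlaps of measure zero, where $S_j$ is finite and each $\phi$ is a similarity of ratio $1/\lambda<1$. Rotations and reflections are allowed. A *tile* is a pair $t=(i,g)$ with $g$ an isometry; it occupies $g(T_i)$. *Inflation* replaces $(j,g)$ by the tiles $(i,\lambda g\phi)$ with $(i,\phi)\in S_j$.

Let $X$ be a stationary ergodic random tiling whose law is invariant under inflation. For primitive rules of finite local complexity [So], and for the pinwheel [Ra], we take the unique translation-invariant measure on the hull. Uniqueness makes it invariant under inflation.

A *decoration* is a tuple $\rho=(\rho_1,\dots,\rho_m)$ of compactly supported distributions, for example finite sums of point masses. Its *mass vector* is $(\rho_i(1))_i$. For $t=(i,g)$ put $\rho_t(f)=\rho_i(f\circ g)$, and let $\omega_\rho=\sum_{t\in X}\rho_t$. By the Bochner–Schwartz theorem there is a positive measure $\sigma_\rho$ with
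$$\operatorname{Var}\omega_\rho(f)=\int|\hat f|^2\,d\sigma_\rho$$
for all Schwartz functions $f$. This is the diffraction measure without its central peak; ergodicity gives $\sigma_\rho(\{0\})=0$. Put $Z_\rho(r)=\sigma_\rho(\{|k|\le r\})$. Call $\rho$ *silent* if $\sigma_\rho=0$, that is, if $\omega_\rho$ is almost surely a fixed multiple of Lebesgue measure.

Define
$$(\mathcal T\rho)_j(f)=\sum_{(i,\phi)\in S_j}\rho_i(f\circ\phi).$$
Let $[\rho]_J$ be the vector of moments of $\rho$ of degree less than $J$. Then $[\mathcal T\rho]_J=A_J[\rho]_J$ for a finite matrix $A_J$, which is block triangular with respect to degree. Its degree-zero block is the substitution matrix acting on mass vectors.

For $\mu\ne0$, let $E_\mu$ be the space of decorations killed by a power of $\mathcal T-\mu$. Lemma 1 shows that $E_\mu$ is finite-dimensional and provides a canonical projection $\rho\mapsto\rho_\mu\in E_\mu$, which can be read off from the matrices $A_J$.

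### New results

**Theorem A.** If every $\rho_\mu$ is silent, then $Z_\rho(r)=O(r^N)$ for all $N$.

Otherwise, let $R$ be the largest $|\mu|$ for which $\rho_\mu$ is not silent. Let $p$ be the largest integer such that $(\mathcal T-\mu)^p\rho_\mu$ is not silent for some $\mu$ with $|\mu|=R$. Then, as $r\to0$,
$$Z_\rho(r)\asymp r^\beta|\log r|^{2p},\qquad \beta=2d-2\log_\lambda R .$$
If only one $\mu$ attains both maxima, then
$$Z_\rho(r)=r^\beta|\log r|^{2p}\big(P(\log_\lambda r)+o(1)\big),$$
where $P$ is $1$-periodic and bounded between positive constants.

Under finite local complexity, silence in $E_\mu$ is decided by a finite linear system (Proposition 2).

Now let $d=1$. Take a primitive substitution with matrix $M$ and natural tile lengths $\ell$, so $\ell M=\lambda\ell$, and let all tiles be translates of the $T_i=[0,\ell_i]$. Let $C$ be the space of *coboundaries* (cf. [H]): the row vectors $(a_i^+-a_i^-)_i$ where $a_i^+=a_j^-$ whenever $ij$ is a legal word. By telescoping, $U=C+\mathbb C\ell$ is invariant under $w\mapsto wM$. Let $\theta<\lambda$ be the spectral radius of $M$ on $\mathbb C^m/U$.

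**Theorem B.** Let $\rho$ have mass vector $w$.

1. If $\operatorname{dist}(wM^n,U)\asymp n^pR^n$ with $R>\theta/\lambda$, then $Z_\rho(r)\asymp r^{2-2\log_\lambda R}|\log r|^{2p}$.
2. We have $Z_\rho(r)\asymp r^{2-2\log_\lambda|\lambda_2|}$ in each of these cases:
   * $m\ge2$, the characteristic polynomial of $M$ is irreducible over $\mathbb Q$, and $0\ne w\in\mathbb Q^m$;
   * $m=2$, the substitution is aperiodic, $\det M\neq0$, and $w\notin\mathbb C\ell$.
3. If $Z_\rho(r)=O(r^N)$ for all $N$, then either $Z_\rho$ vanishes near $0$, or
$$\log Z_\rho(r)=-\kappa\,\frac{(\log r)^2}{\log\lambda}+O(|\log r|)$$
for a rational $\kappa>0$ with denominator at most $m$.

Part 2 proves the conjectured exponent of [O2] for binary and for irreducible substitutions. Section 3 gives a three-letter example where that exponent is wrong.

**Theorem C.** For the pinwheel tiling, $Z(r)\asymp r^\beta$ with the following exponents.

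| Point set | $\beta$ |
|---|---|
| the vertices | $4-2\log_53\approx2.635$ |
| one fixed interior point per tile other than the control point, e.g. the centroid | $8-2\log_53\approx6.635$ |
| the standard control points, at distance $\frac12$ from both legs | $20-4\log_5(14+9\sqrt{41})\approx9.384$ |

Finally we sharpen the two theorems of [BG] directly. Let $\tau$ be the golden ratio and $\star$ the conjugation of $\mathbb Q(\sqrt5)$.

**Theorem D.**

1. Let $Z_s(k)$ be the intensity in $(0,k]$ of the Fibonacci model set whose window is an interval of length $s$. Uniformly in $s>0$ and $0<k\le1$,
$$Z_s(k)\asymp\min_{x\in\mathbb Z[\tau]}\big(k|s-x|+k^4(x^\star)^2\big).$$
For $s\notin\mathbb Z[\tau]$, we have $Z_s(k)\asymp k^2$ if and only if $\liminf_{|x^\star|\to\infty}|s-x||x^\star|>0$. Every number in $(2,4)$ equals $\limsup_{k\to0}\log Z_s(k)/\log k$ for some $s$.
2. Let $F$ be the Thue–Morse distribution function and $\Gamma(k)=k^{-\log_2(\pi^2/2)}e^{-(\log k)^2/\log2}$. Then $F(k)/\Gamma(k)\to0$ as $k\to0$, and
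$$\liminf_{k\to0}\frac{\log(F(k)/\Gamma(k))}{(\log\log(1/k))^2}=-\frac1{\log2}.$$

Part 1 answers the questions in [BG, Rem. 3.4]. For Thue–Morse, [BG] proved $c_1k^2\le F/\Gamma\le c_2$ and suggested $F/\Gamma\approx k^{1/2}$ on numerical grounds. Part 2 shows that $F/\Gamma=k^{o(1)}$.

The renormalisation identity (1) below is a form of that in [BGM, Ro]. Moments of tiles were used in [GJT]. The spectral analysis of $\mathcal T$ follows the idea of Ruelle resonances; compare [FGL].

## 2. The general theorem

If $X'$ is the inflation of $X$, then $\omega^{X'}_\rho(f)=\omega^X_{\mathcal T\rho}(f(\lambda\,\cdot))$. Since $X'$ and $X$ have the same law,
$$\sigma_\rho(B)=\lambda^{-2d}\sigma_{\mathcal T\rho}(\lambda B)\tag{1}$$
for Borel sets $B$. Likewise, $\mathcal T$ multiplies the mean density of $\omega_\rho$ by $\lambda^d$. For bounded $B$, polarisation shows that $\rho\mapsto\sigma_\rho(B)^{1/2}$ is a seminorm. So the silent decorations form a $\mathcal T$-invariant vector space $\mathcal N$.

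Take a closed ball $K$ about $0$ so large that $\phi(K)\subset K$ for all $\phi$. Let $\mathcal B_J$ be the Banach space of decorations that are bounded with respect to the $C^J(K)$ norm on test functions. Every decoration lies in $\mathcal B_J$ for large $J$ and $K$. Testing $\omega_\rho$ against a Gaussian gives
$$Z_\rho(\lambda)\le C\|\rho\|_{\mathcal B_J}^2 .\tag{2}$$

**Lemma 1.** The degree-$j$ block has spectral radius at most $\lambda^{d-j}$. For $\mu\neq0$ there is a projection $\rho\mapsto\rho_\mu$ onto $E_\mu$, commuting with $\mathcal T$, with these properties.

(a) For every $J$, $[\rho_\mu]_J$ is the component of $[\rho]_J$ in the generalised $\mu$-eigenspace of $A_J$. If $\mu$ is not an eigenvalue of any block of degree at least $J$, then $[\cdot]_J$ maps $E_\mu$ isomorphically onto that eigenspace.

(b) If $\rho\in\mathcal B_J$ and $\rho'=\rho-\sum_{|\mu|>\lambda^{d-J}}\rho_\mu$, then $\|\mathcal T^n\rho'\|_{\mathcal B_J}=O((\lambda^{d-J}+\varepsilon)^n)$ for every $\varepsilon>0$.

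(c) If $\eta\in E_\mu$, then $\operatorname{supp}\eta_i\subset T_i$. If in addition $\eta$ is silent and $\mu\ne\lambda^d$, then $\omega_\eta=0$.

*Proof.* By volume, $(\mathcal T^n\rho)_j(f)$ is a sum of $O(\lambda^{nd})$ terms $\rho_i(f\circ\phi)$, with $\phi$ of ratio $\lambda^{-n}$. This gives the bound on the blocks.

In $C^J(K)$, the function $f\circ\phi$ differs from its Taylor polynomial of degree less than $J$ by $O(\lambda^{-nJ}\|f\|_{C^J(K)})$. Hence $\mathcal T$ has spectral radius at most $\lambda^{d-J}$ on the closed invariant subspace $\mathcal K=\{\rho\in\mathcal B_J:[\rho]_J=0\}$. On the quotient $\mathcal B_J/\mathcal K$ it acts as $A_J$.

So the spectrum of $\mathcal T$ in $|\mu|>\lambda^{d-J}$ consists of eigenvalues of $A_J$. The Riesz projection at such a $\mu$ vanishes on $\mathcal K$ and induces the Riesz projection of $A_J$. Its range therefore maps isomorphically onto the generalised eigenspace of $A_J$.

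Enlarging $J$ or $K$ commutes with resolvents. It does not change the dimension of this range, by the bound on the blocks. So the projection is well defined on all decorations and has range $E_\mu$. Statement (a) follows because each $[\cdot]_J$ intertwines $\mathcal T$ and $A_J$, and (b) follows from the spectral radius formula.

Since $\mathcal T$ is invertible on $E_\mu$, each $\eta\in E_\mu$ is the image under $\mathcal T^n$ of a decoration supported in $K$. So $\eta_i$ is supported within $O(\lambda^{-n})$ of $T_i$ for all $n$. Finally, the mean density is an eigenfunctional of $\mathcal T$ with eigenvalue $\lambda^d$, so it vanishes on $E_\mu$ when $\mu\neq\lambda^d$. ∎

*Proof of Theorem A.* Take $J$ large and let $E=\bigoplus_{|\mu|>\lambda^{d-J}}E_\mu$. The lower bound rests on the following claim.

*For every $r>0$, the map $\eta\mapsto Z_\eta(r)^{1/2}$ is a norm on $E/(E\cap\mathcal N)$.*

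Let $N_r=\{\eta\in E:Z_\eta(r)=0\}$. Clearly $N_{\lambda r}\subset N_r$. Since $\mathcal T$ is invertible on $E$, (1) gives $\mathcal TN_r=N_{\lambda r}$. These spaces therefore have the same finite dimension, and so they are equal. Iterating gives $N_r=E\cap\mathcal N$, which proves the claim.

Write $\rho=\eta+\rho'$ as in Lemma 1(b). By (1) and (2), uniformly for $1\le s\le\lambda$,
$$\lambda^{nd}Z_\rho(\lambda^{-n}s)^{1/2}=Z_{\mathcal T^n\eta}(s)^{1/2}+O\big((\lambda^{d-J}+\varepsilon)^n\big).\tag{3}$$
If all $\rho_\mu$ are silent, the main term vanishes. As $J$ is arbitrary, $Z_\rho$ decays faster than every power.

Otherwise choose $\lambda^{d-J}+\varepsilon<R$. In $E/(E\cap\mathcal N)$,
$$\mathcal T^n\eta=\binom np\sum_{|\mu|=R}\mu^{n-p}(\mathcal T-\mu)^p\rho_\mu+o(n^pR^n).$$
The nonzero classes among the $(\mathcal T-\mu)^p\rho_\mu$ are eigenvectors with distinct eigenvalues, so they are linearly independent. By the claim, the right side of (3) is $\asymp n^pR^n$, uniformly in $s$. This is the two-sided estimate.

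If just one class $\xi$ is nonzero, the right side of (3) equals $\binom npR^{n-p}(Z_\xi(s)^{1/2}+o(1))$. This gives the periodic form. ∎

Theorem A has two consequences that we use below. All components of a silent decoration are silent. Also, all of $E_{\lambda^d}$ is silent, because $Z_\rho(r)\to0$.

Suppose now that $X$ has finite local complexity up to isometries. Call $[\eta]_J$ a *divergence* if each ordered pair of distinct touching tiles can be given a functional $D(t,s)$ on polynomials of degree less than $J$ such that
$$D(s,t)=-D(t,s),\qquad D(gt,gs)=g_*D(t,s),\qquad \eta_t=\sum_sD(t,s)$$
on these polynomials, for all isometries $g$ and almost surely for all $t\in X$. This is a finite linear system.

**Proposition 2.** Let $\eta\in E_\mu$ with $\mu\ne\lambda^d$ and $|\mu|>\lambda^{d-J}$. Then $\eta$ is silent if and only if $[\eta]_J$ is a divergence.

*Proof.* Let $\chi_t$ be the indicator of $t$ convolved with a radial mollifier whose radius is smaller than the least distance between disjoint tiles. Then $\sum_t\chi_t=1$. Put $D(t,s)=\chi_s\eta_t-\chi_t\eta_s$. Then $\sum_sD(t,s)=\eta_t-\chi_t\omega_\eta$. By Lemma 1(c), a silent $\eta$ thus gives a divergence.

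Conversely, take $f\in C_c^\infty$ with $\int f=1$, and put $f_L=f(\cdot/L)$. Let $P_t$ be the Taylor polynomial of $f_L$ of degree less than $J$ at a point of $t$. Only $O(L^d)$ tiles contribute, so
$$\omega_\eta(f_L)=\sum_t\eta_t(P_t)+O(L^{d-J})=\tfrac12\sum_{t,s}D(t,s)(P_t-P_s)+O(L^{d-J})=O(L^{d-J}).$$
Since $|\hat f_L|\ge L^d/2$ on $|k|\le c/L$, we get $Z_\eta(r)=O(r^{2J})$. If $\eta$ were not silent, Theorem A would give an exponent $\beta<2J$. ∎

## 3. Dimension one

*Proof of Theorem B(1).* By Theorem A and Lemma 1(a), it suffices to show the following. For $|\mu|>\theta/\lambda$, an element $\eta\in E_\mu$ is silent if and only if its mass vector lies in $U$.

Suppose $\omega_\eta$ is $c$ times Lebesgue measure. By Lemma 1(c), $\eta_i-c1_{T_i}$ is supported on the endpoints of $T_i$. Let $a_i^+$ and $-a_i^-$ be its masses at the right and left endpoints. These cancel across every legal pair of letters, so the mass vector lies in $U$.

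For the converse, note that every $v\in U$ is the mass vector of a silent decoration
$$\xi_i=c1_{T_i}+a_i^+\delta_{\ell_i}-a_i^-\delta_0 .$$
Suppose $\eta\in E_\mu$ is not silent but has mass vector in $U$. Choose $\eta'\in\eta+(E_\mu\cap\mathcal N)$ whose first nonzero moment vector $v=(\eta'_i(x^j))_i$ has the largest possible degree $j$. This maximum exists by Lemma 1(a). The vector $v$ is a generalised $\mu$-eigenvector of the degree-$j$ block, which is $\lambda^{-j}M$.

If $v\in U$, take $\xi$ as above and put $\xi'_i(f)=\xi_i(f^{(j)})/j!$. Then $\xi'$ is silent and has the same moments as $\eta'$ up to degree $j$. By Lemma 1(a), the same holds for $\xi'_\mu$. So $\eta'-\xi'_\mu$ contradicts the choice of $\eta'$.

Hence $v\notin U$. The mass vector of $\eta'$ lies in $U$, so $j\ge1$. But then $\lambda^j\mu$ is an eigenvalue on $\mathbb C^m/U$ of modulus greater than $\theta$, a contradiction. ∎

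*Proof of Theorem B(2).* The space $C$ is invariant and defined over $\mathbb Q$. It is proper, because a coboundary has bounded sums over legal words. In the irreducible case this forces $C=0$. Moreover, the eigenvalues are simple and $w$ is a cyclic vector, so $w$ has a nonzero component in every eigenline.

In the aperiodic binary case, $ab$, $ba$ and one of $aa$, $bb$ are legal, so again $C=0$. In both cases, part 1 applies with $R=\theta=|\lambda_2|>0$ and $p=0$. ∎

**Example.** The substitution $a\mapsto abc$, $b\mapsto aaab$, $c\mapsto ca$ has eigenvalues $3,1,-1$ and lengths $1,\frac32,\frac12$. For the tile endpoints, [O2] predicts $\beta=2$. It also predicts $\beta\le3$ for all nonsingular three-letter rules. In fact $\beta=4$ here.

To see this, merge $bc$ into one letter $B$ of length $2$. The rule becomes $a\mapsto aB$, $B\mapsto aaaBa$, with eigenvalues $3,-1$ and $C=0$. So the comb $\Phi_B$ of left endpoints of $B$-tiles has $Z\asymp r^2$. The original comb is a translate of $\delta_{\mathbb Z}$ plus $(\delta_{3/2}-\delta_1)*\Phi_B$. On $0<|k|<1$, its diffraction is $4\sin^2(\pi k/2)$ times that of $\Phi_B$, which gives $Z\asymp r^4$.

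Part 3 needs a lemma in the spirit of the Perron–Kreuser theorem on linear recurrences.

**Lemma 3.** Let $\emptyset\neq I\subset\{0,\dots,m\}$ and let $v_i$, $i\in I$, be integers. Let $Y_n\ge0$ decay faster than every exponential without being eventually zero. Suppose that
$$\lambda^{-nv_j}Y_{n+j}\le C\sum_{i\in I\setminus\{j\}}\lambda^{-nv_i}Y_{n+i}\tag{4}$$
for all $j\in I$ and all large $n$. Then, for some $\kappa=(v_i-v_j)/(j-i)>0$,
$$\max_{n<l\le n+m}Y_l=\lambda^{-\kappa n^2/2+O(n)}.$$

*Proof.* Let $\kappa_1<\dots<\kappa_s$ be the positive numbers of the stated form. Put $\kappa_0=0$ and $\kappa_{s+1}=\infty$. Take $A$ large, and then $n_0$ large. Call a positive sequence $W$ *$a$-admissible* if
$$A\lambda^{\kappa_an}\le W_{n+1}/W_n\le A^{-1}\lambda^{\kappa_{a+1}n}\qquad(n\ge n_0).$$
Let $W^{a,-}$, and for $a<s$ also $W^{a,+}$, be sequences with the extreme ratios.

A single index $j\in I$ minimises $v_j+\kappa j$ for all $\kappa$ between $\kappa_a$ and $\kappa_{a+1}$. For this $j$, every $i\in I\setminus\{j\}$ and every $a$-admissible $W$,
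$$\lambda^{-n(v_i-v_j)}W_{n+j}/W_{n+i}=O(1/A).$$
For $i>j$ this follows from the lower bound on the ratios. For $i<j$ it follows from the upper bound; this case does not occur when $a=s$.

Put $Q_n=\max_{n_0\le l\le n}W_lY_l$. For large $A$, (4) gives $W_lY_l\le\frac12Q_{l+m}$ for all $l\ge n_0+m$. So if $Q_n>Q_{n_0+m}$, then $Q_{n+m}\ge2Q_n$. This yields a dichotomy:
$$\text{either}\quad W_lY_l\le Q_{n_0+m}\ \text{ for all }l\ge n_0,\qquad\text{or}\quad\max_{n<l\le n+m}W_lY_l\to\infty.\tag{5}$$

Suppose $W^{a,-}Y$ is bounded. Then the first alternative holds for every $a$-admissible $W$. Indeed, apply (5) to the sequence that agrees with $W$ up to an arbitrary index $L>n_0+m$ and has minimal ratios afterwards. Its product with $Y$ is bounded, so $W_LY_L\le Q_{n_0+m}$.

For $a=s$, we could make $W_L$ arbitrarily large without changing $Q_{n_0+m}$. This would force $Y_L=0$ for all $L>n_0+m$. So $W^{s,-}Y$ is unbounded, whereas $W^{0,-}Y$ is bounded by hypothesis.

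Let $a\ge1$ be least with $W^{a,-}Y$ unbounded. Then $W^{a-1,+}Y$ is bounded, and $W^{a,-}$ satisfies the second alternative in (5). Both weights are $\lambda^{\kappa_an^2/2+O(n)}$, so the lemma holds with $\kappa=\kappa_a$. ∎

*Proof of Theorem B(3).* Let $u_n(k)$ be the row vector obtained by applying $\mathcal T^n\rho$ to $x\mapsto e^{2\pi\mathrm ikx}$. It is entire, and
$$u_{n+1}(k)=u_n(k/\lambda)B(k),\qquad B_{ij}(k)=\sum_{(i,\phi)\in S_j}e^{2\pi\mathrm ik\phi(0)}.$$
Let $H$ be the matrix of cross-spectral measures of the $m$ combs of left endpoints. Then $d\sigma_{\mathcal T^n\rho}=u_n\,dH\,u_n^*$.

The $m+1$ vectors $u_0,\dots,u_m$ are linearly dependent over the integral domain of entire functions, say $\sum_ia_iu_i=0$. The recursion gives
$$\sum_ia_i(\lambda^{-n}k)\,u_{n+i}(k)=0\qquad(n\ge0).$$
Let $I=\{i:a_i\not\equiv0\}$, and let $v_i$ be the order of $a_i$ at $0$. On $\lambda^{-1}<|k|\le1$ we have $|a_i(\lambda^{-n}k)|\asymp\lambda^{-nv_i}$ for large $n$.

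Let $Y_n$ be the $L^2(H)$ seminorm of $u_n$ on this set. The triangle inequality gives (4), and (1) gives $Z_\rho(\lambda^{-n})=\sum_{l\ge n}\lambda^{-2l}Y_l^2$. So either $Z_\rho$ vanishes near $0$, or Lemma 3 gives $Z_\rho(\lambda^{-n})=\lambda^{-\kappa n^2+O(n)}$. Monotonicity of $Z_\rho$ finishes the proof. ∎

## 4. The pinwheel tiling

Let $T\subset\mathbb C$ be the triangle with vertices $0,2,2+i$. Put $\lambda=\sqrt5$ and $\psi(z)=(2-i)(z-1)$. The pinwheel rule tiles $\psi(T)$ by the images of $T$ under the five isometries
$$\gamma(z)=z,\quad 2+i-z,\quad \bar z,\quad \bar z-2+i,\quad i\bar z+2-i.\tag{6}$$
Thus $\phi=\psi^{-1}\gamma$. The control point is $(3+i)/2$.

### Eigenvalues

Put $c=(2+i)/5$ and $\mathsf m_{jl}=\rho(z^j\bar z^l)$. The linear parts of the maps $\phi$ are $cz,-cz,c\bar z,c\bar z,ic\bar z$. So the diagonal blocks act by
$$\mathsf m_{jl}\mapsto c^j\bar c^{\,l}\Big[\big(1+(-1)^{j+l}\big)\mathsf m_{jl}+\big(2+i^{\,j-l}\big)\mathsf m_{lj}\Big].\tag{7}$$
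These are $1\times1$ and $2\times2$ matrices, with the following eigenvalues.

| Moments | Eigenvalues |
|---|---|
| degree 0 | $5$ |
| degree 1, and $\mathsf m_{11}$ | $\pm1$ |
| $\mathsf m_{20},\mathsf m_{02}$ | $(6\pm i\sqrt{39})/25$, of modulus $\sqrt3/5$ |
| degree 3, and $\mathsf m_{22}$ | $\pm1/5$ |
| $\mathsf m_{40},\mathsf m_{04}$ | $(-14\pm9\sqrt{41})/625$ |
| $\mathsf m_{31},\mathsf m_{13}$ | modulus $\sqrt3/25$ |
| degree $\ge5$ | modulus at most $1/25$ |

### Edges

Regard $T$ as having four corners $0,1,2,2+i$ and four directed edges: the hypotenuse $0\to2+i$ and the *unit edges* $0\to1\to2\to2+i$. By (6), inflation turns a unit edge into one hypotenuse with the same direction. It turns a hypotenuse into five unit edges with directions $(+,+,-,-,+)$. The patch (6) is edge-to-edge, so by induction the whole tiling is.

Call an edge *reversed* if its two tiles direct it oppositely. Two tiles that share a hypotenuse are exchanged by a half-turn if it is reversed, and by a reflection if it is not. These are the dominoes and kites of [BFG].

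The sign pattern shows that a reversed hypotenuse yields three reversed unit edges and an unreversed one yields none. The interior of the patch (6) contains one reversed hypotenuse and exactly one reversed unit edge, namely $[2-i,2]$.

### The vertices

Label each tile by its set of reversed edges, keeping only labels that occur. A tile's label determines those of its children, so Section 2 applies to the labelled tiling.

Let $h$ indicate that the hypotenuse is reversed, and let $u$ count the reversed unit edges. Viewed as mass vectors, they transform under $\mathcal T$ by
$$\mathbf 1\mapsto5\cdot\mathbf 1,\qquad h\mapsto u+2\cdot\mathbf 1,\qquad u\mapsto3h+2\cdot\mathbf 1.$$
So $u\pm\sqrt3h$, plus suitable constants, are eigenvectors for $\pm\sqrt3$. They are nonzero because $u$ and $h$ are integer-valued and $h$ is not constant.

No labelled block of positive degree has an eigenvalue of modulus above $1$. For degree at least two this is Lemma 1. For degree one, note that changing a tile's label affects only $O(\lambda^n)$ tiles of its $n$-th subdivision. If the masses vanish, each of these contributes $O(\lambda^{-n})$ to a first moment. So the block has spectral radius at most $1$ modulo label-independent vectors, and on those its eigenvalues are $\pm1$. By Lemma 1(a), elements of $E_\mu$ with $|\mu|>1$ are therefore determined by their mass vectors.

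The vertex set of the inflated tiling, scaled by $1/\lambda$, is $\omega_\rho$ for a labelled decoration $\rho$: in each tile, give each such point the weight (angle of the tile there)$/2\pi$. In $\psi(T)$ the contributions are:

* $\frac12$ in total from the three vertices;
* $1$ from the interior point $2$;
* $\frac12$ from each of $0$, $i$ and $2+i$;
* if the hypotenuse is reversed, $\frac12$ from each of $-1+i$ and $1+i$.

The mass vector is thus $3\cdot\mathbf 1+h$. Hence the only nonzero components with $|\mu|>1$ are the silent $\rho_5$ and two eigenvectors $\rho_{\pm\sqrt3}$ with nonzero mass vectors.

Suppose that $\eta=\rho_{\sqrt3}$ is silent, so that $\omega_\eta=0$. Let $S$ be an $n$-th order supertile whose label has nonzero $\eta$-mass. Let $\chi$ be $1_S$ convolved with a fixed radial mollifier. From $\omega_\eta(\chi)=0$ we get
$$\sum_{t\subset S}\eta_t(1)=\sum_{t\subset S}\eta_t(1-\chi)-\sum_{t\not\subset S}\eta_t(\chi).$$
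Only tiles near $\partial S$ contribute on the right.

Each of the four edges of $S$ is the common hypotenuse of two supertiles of order $n$ or $n-1$. A reflection or half-turn $g$ exchanges them. Near this edge, and outside a bounded distance from its endpoints, $g$ preserves the labelled tiling and $\chi\circ g=1-\chi$. There the terms for $t$ and $gt$ cancel.

So the right side is $O(1)$, while the left side is a fixed nonzero multiple of $3^{n/2}$. This is a contradiction. Theorem A applies with $R=\sqrt3$ and $p=0$, which gives the first line of Theorem C.

### An arithmetic obstruction to silence

From now on, tiles are unlabelled.

**Lemma 4.** Suppose $\mathcal T\eta=\mu\eta$ with $\mu\ne0$, and $\omega_\eta=0$. If $\eta(q)\ne0$ for a homogeneous polynomial $q$ of degree $j$, then $\lambda^j\mu$ is an algebraic integer.

*Proof.* For even $n$, let $S=\lambda^nT$, subdivided into tiles, and put $\Omega_n=\sum_{t\subset S}\eta_t$. Then $\Omega_n(q)=(\lambda^j\mu)^n\eta(q)$. A copy of $S$ occurs in $X$, and $\operatorname{supp}\eta\subset T$. So $\omega_\eta=0$ implies that $\Omega_n$ is supported on $\partial S$. Near $\partial S$, it equals the sum over the tiles that touch $\partial S$.

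Since $n$ is even, the legs of $S$ consist of unit edges and its hypotenuse consists of hypotenuses, all with endpoints in $\mathbb Z^2$. A tile touching $\partial S$ has a corner at one of these endpoints. The angles between its edges there and $\partial S$ are sums of tile angles not exceeding $\pi$. So these tiles fall into finitely many classes modulo $\mathbb Z^2$, independently of $n$.

Choose $\chi\in C_c^\infty$ with $\sum_{x\in\mathbb Z^2}\chi(\cdot-x)=1$. By the above, the distributions $D_{n,x}(f)=\Omega_n\big((\chi f)(\cdot-x)\big)$ range over a finite set. Now
$$\Omega_n(q)=\sum_{x\in\mathbb Z^2}D_{n,x}\big(q(\cdot+x)\big),$$
and $q(\cdot+x)$ is an integer combination of the finitely many polynomials $\partial^\alpha q/\alpha!$. So the numbers $(\lambda^j\mu)^n\eta(q)$, for even $n$, lie in a finitely generated subgroup of $\mathbb C$. Thus $\mathbb Z[(\lambda^j\mu)^2]$ is a finitely generated group, which proves the lemma. ∎

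### One point per tile

Put $b=1+i/2$ and use the coordinate $y=z-b$. Then $T$ has area $1$ and vertices $-b,\bar b,b$. Let $\partial_n$ be the outward normal derivative. The following decorations are silent:
$$N_1(f)=\int_Tf,\qquad N_2(f)=f(b)-f(-b),$$
$$N_3(f)=\partial_nf(0),\qquad N_4(f)=\partial_n^3f(0),\qquad N_5(f)=\int_{\text{legs}}\partial_n^3f .$$
For $N_3,N_4,N_5$, the two tiles at an edge have opposite normals. For $N_2$, the angles around a point sum to $2\pi$ and $\arctan(1/2)/\pi$ is irrational, so the two acute angles occur equally often there. The Laplacian $\Delta$ commutes with isometries, so it preserves silence.

Let the decorating point be $y_0$, and put $D=\delta_{y_0}-N_1$. Integration in barycentric coordinates gives
$$\int_Ty^n=\frac{2}{(n+1)(n+2)}\sum_{0\le 2l\le n}b^{2l}\,\bar b^{\,n-2l}.$$
For $n=1,2,3,4$ the values are $\bar b/3,\ 1/4,\ 3\bar b/20,\ 11/240$.

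Let $\xi=y/b$ and $q=\operatorname{Re}(\xi^3-\xi)$. The functionals $N_2,N_3,N_4$ kill $q$, and their matrix on $\operatorname{Re}\xi,\operatorname{Im}\xi,\operatorname{Im}\xi^3$ is diagonal and invertible. For holomorphic polynomials of degree at most four, $N_5(f)=2if'''(-i/2)+f'''(1)$. Hence
$$N_5(q)=\tfrac{1152}{125},\qquad N_5(y^4)=48 .$$
We can therefore subtract from $D$ a combination of $N_2,\dots,N_5$ so that the result kills $y,\bar y,y^3,\bar y^3$. The coefficient of $N_5$ is $D(q)/N_5(q)$. The values on $1,y^2,\bar y^2$ do not change.

Next subtract, in turn, a multiple of $\Delta N_1$, a combination of $\Delta N_2$ and $\Delta N_3$, and a multiple of $\Delta^2N_1$. These remove the moments of $|y|^2$, then of $y|y|^2$ and $\bar y|y|^2$, then of $|y|^4$. They do not change the values on harmonic polynomials.

The resulting real decoration $\rho$ has the same $Z$ as $\delta_{y_0}$. Its moments of degree at most three vanish, except for $\rho(y^2)$ and its conjugate. Since $N_2,N_3,N_4$ kill $y^4$, we have
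$$\rho(y^2)=y_0^2-\tfrac14,\qquad \rho(|y|^4)=0,\qquad\rho(y^4)=D(y^4)-\tfrac{125}{24}D(q).$$
The only solution of $y_0^2=\frac14$ in $T$ is the control point $y_0=\frac12$.

**Case $y_0\neq\frac12$.** By Lemma 1(a) and the table, the components of $\rho$ with $|\mu|>1/5$ vanish unless $\mu=(6\pm i\sqrt{39})/25$. At least one of these two components is an eigenvector with a nonzero quadratic moment. The quadratic irrational $5\mu$ has trace $12/5$, so it is not an algebraic integer. By Lemmas 1(c) and 4, this component is not silent. So $R=\sqrt3/5$ and $p=0$.

**Case $y_0=\frac12$.** Here
$$D(y)=\tfrac{1+i}6,\qquad D(y^3)=\tfrac{-1+3i}{40},\qquad D(y^4)=\tfrac1{60}.$$
Thus $D(q)=\frac{31}{625}-\frac15=-\frac{94}{625}$, and $\rho(y^4)=\frac1{60}+\frac{47}{60}=\frac45$.

All moments of degree at most three vanish, $\mathsf m_{22}=0$, and $(\mathsf m_{40},\mathsf m_{04})=\frac45(1,1)$. The block (7) sends $(1,1)$ to $5(c^4,\bar c^4)$. As $c^4$ is not real, $(1,1)$ is not an eigenvector, so both of its eigencomponents are nonzero.

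By Lemma 1(a) and the table, the nonzero component of $\rho$ with largest $|\mu|$ is an eigenvector for $\mu=-(14+9\sqrt{41})/625$, and it has a nonzero quartic moment. The quadratic irrational $25\mu$ has trace $-28/25$, so Lemma 4 shows that this component is not silent. So $R=|\mu|$ and $p=0$.

Substituting into $\beta=4-4\log_5R$ completes the proof of Theorem C. ∎

## 5. Proof of Theorem D

### Fibonacci model sets

Let $L=\mathbb Z[\tau]/\sqrt5$. The diffraction formula [BG, §3.1] reads
$$Z_s(k)=\frac1{5\pi^2}\sum_{\kappa\in L\cap(0,k]}\frac{\sin^2(\pi s\kappa^\star)}{(\kappa^\star)^2}.$$
Define
$$G(u,v)=\sum_{\kappa\in L\cap(0,1]}\frac{\sin^2\pi(u\kappa^\star+v\kappa)}{(\kappa^\star)^2}.$$
The numbers $\kappa^\star$ in this sum form a model set, so they are uniformly discrete and relatively dense. They are also nonzero, so $G$ is continuous.

The lattice $\mathcal L=\{(x,x^\star):x\in\mathbb Z[\tau]\}$ is dual to $\{(\kappa^\star,\kappa):\kappa\in L\}$. The set $L\cap(0,1]$ generates the dense group $L$. Hence $G$ is $\mathcal L$-periodic and vanishes exactly on $\mathcal L$.

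Near the origin, $G(u,v)\asymp|u|+v^2$. For the upper bound, use $\sum\min(u^2,(\kappa^\star)^{-2})=O(|u|)$. For the lower bound, let $|v|\le\frac18$. The terms with $\frac14\le|u\kappa^\star|\le\frac12$ contribute at least $c|u|$, and any one fixed term is at least $cv^2-Cu^2$. By compactness of $\mathbb R^2/\mathcal L$,
$$G(u,0)\asymp\min_{y\in\mathbb Z[\tau]}\big(|u-y|+(y^\star)^2\big).$$
Since $\tau L=L$ and $\tau^\star=-1/\tau$, we have $5\pi^2Z_s(\tau^{-n})=\tau^{-2n}G(\tau^ns,0)$. Substituting $y=\tau^nx$ proves the formula for $k=\tau^{-n}$, and monotonicity extends it to all $k\le1$.

Let $s\notin\mathbb Z[\tau]$, so that $x\to s$ forces $|x^\star|\to\infty$. Since $G$ is bounded, $Z_s(k)=O(k^2)$. If $Z_s(k)=o(k^2)$ along a sequence, the minimisers satisfy $|s-x|=o(k)$ and $|x^\star|=o(1/k)$. Conversely, if $\varepsilon=|s-x||x^\star|\to0$ with $|x^\star|\to\infty$, then $k=\sqrt\varepsilon/|x^\star|$ gives $Z_s(k)=o(k^2)$. This proves the criterion for $Z_s\asymp k^2$.

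Let $\nu$ be the supremum of those $a$ for which $|s-x|\le|x^\star|^{-a}$ has solutions with $|x^\star|$ arbitrarily large. For $1<b<4$, the formula shows that $Z_s(k)=O(k^b)$ along some sequence $k\to0$ if and only if $|s-x|=O(|x^\star|^{-2(b-1)/(4-b)})$ along some sequence with $|x^\star|\to\infty$. Therefore
$$\limsup_{k\to0}\frac{\log Z_s(k)}{\log k}=\frac{4\nu+2}{\nu+2}.$$

It remains to realise each $\nu\in(1,\infty)$. Take $s=\sum_j\tau^{-n_j}$ with increasing integers satisfying $n_{j+1}/n_j\to\nu$. The partial sums $x_j$ have $|s-x_j|\sim\tau^{-n_{j+1}}$ and $|x_j^\star|\sim\tau^{n_j}$. Since $|yy^\star|\ge1$ for nonzero $y\in\mathbb Z[\tau]$, this shows $s\notin\mathbb Z[\tau]$.

If $x$ is not a partial sum and $|x^\star|$ is large, choose $j$ with $\tau^{n_j}\le8|x^\star|<\tau^{n_{j+1}}$. Then
$$|x-x_j|\ge(|x^\star|+|x_j^\star|)^{-1}\ge2|s-x_j|,$$
so $|s-x|\ge\frac12|x-x_j|\ge c/|x^\star|$. Thus the approximation exponent of $s$ is exactly $\nu$. ∎

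### The Thue–Morse measure

Extend $dF$ periodically. It is continuous and symmetric, and has full support [BG, §5.1]. Its Riesz product gives, for Borel sets $B$,
$$\int_{2^{-n}B}dF=2^{-n}\int_B\prod_{j=1}^n2\sin^2(\pi y/2^j)\,dF(y).\tag{8}$$
For $0\le y\le1$, the product is $\asymp2^{-n^2}(\pi y)^{2n}$, uniformly in $n$. Write $k=2^{-n}x$ with $\frac12\le x\le1$. Then $\Gamma(k)\asymp2^{-n^2-n}(\pi x)^{2n}$, so
$$F(k)/\Gamma(k)\asymp I_n(x):=\int_0^x(y/x)^{2n}\,dF(y).$$
By uniform continuity of $F$, we have $I_n\to0$ uniformly.

Apply (8) with $h$ in place of $n$ and $B=a+[\frac14,\frac34]$, where $a\in\mathbb Z$. On $B$, the $j$-th factor is at least $2^{-2j-1}$. So every dyadic interval of length $2^{-h}$ has mass at least $2^{-h^2-O(h)}$. The interval $[x-1/n,x]$ contains such an interval with $h=\lceil\log_2(2n)\rceil$, and there $(y/x)^{2n}\ge c$. Hence
$$\log I_n(x)\ge-(\log n)^2/\log2-O(\log n).$$

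For $x=1$, take $\delta=(\log n)^2/n$. By symmetry and $F=O(\Gamma)$,
$$I_n(1)\le F(\delta)+e^{-2n\delta}\le\exp\big(-(1+o(1))(\log n)^2/\log2\big),$$
where we used $2>1/\log2$. Since $\log n\sim\log\log(1/k)$, the two bounds give the stated lower limit. ∎
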